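# Pinning of a one-dimensional Wigner crystal with long-range interactions by arbitrarily weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a one-dimensional quantum fluid with a long-range interaction $\mathcal V_\sigma(q)\sim|q|^\sigma$ and Gaussian disorder. For $-2<\sigma<-3/2$, the functional renormalization group predicts that weak disorder is irrelevant and leaves a Wigner crystal with a nonzero charge stiffness. We prove, for the bosonized model on a lattice, that the crystal survives but is pinned. The stiffness at momentum scale $k$ vanishes at least as fast as $\exp(-ck^{\sigma/2})$. When $k\to0$ and the disorder strength then tends to zero, the entire static response is carried by excitations slower than any power of $k$, and the Drude peak of the pure crystal loses all its weight. We also prove that crystalline order is absent for $\sigma\ge-3/2$, marginal case included.

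*Introduction.* Long-range interactions turn a one-dimensional quantum fluid into a Wigner crystal [1]. This state is incompressible but slides freely, so that its conductivity has a Drude peak. Disorder could destroy the crystalline order, the sliding motion, or both.

Daviet and Dupuis studied this question with the nonperturbative functional renormalization group (FRG) [2]. For $-3/2<\sigma\le0$ they found a Mott glass, with neither crystalline order nor charge stiffness. For $-2<\sigma<-3/2$ they found that weak disorder is irrelevant and the crystal keeps both. To our knowledge this phase diagram has not been revised since. Related work concerns the Schwinger model $\sigma=-2$ [3] and correlated disorder [4].

There is, however, a reason for doubt. Fisher argued that a classical charge-density wave is pinned by rare regions even above its upper critical dimension [5], and a fully connected model supports this view [6]. In a quantum system such regions can tunnel, and their effect depends on how the tunneling rate compares with their probability [7]. The closest rigorous results concern static properties only: the Imry–Ma effect [8], the localization of classical interfaces in high dimensions [9], and the roughness of long-range chains in a random field [10].

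In this Letter we show that the Wigner crystal is pinned by arbitrarily weak disorder for all $-2<\sigma<-3/2$, whatever the short-range interactions. Our results are summarized in Table I. They involve neither replicas nor a truncation, and are proved in the Supplemental Material.

*Model and observables.* We consider the bosonized Hamiltonian of Ref. [2] on a ring of $N$ sites, the lattice providing the UV cutoff:

$$H=\sum_x\frac{p_x^2}{2m}+\frac12\sum_{x,y}\varphi_xA_{xy}\varphi_y+\sum_x\left(\xi_x^*e^{2i\varphi_x}+{\rm h.c.}\right),\tag{1}$$

$$A(q)=Z\hat q^{\,2+\sigma}+\frac{v_{\rm LL}}{\pi K_{\rm LL}}\hat q^{\,2}+\mu,\qquad \mu=Zk^{2+\sigma}.\tag{2}$$

Here $-2<\sigma<0$, $[\varphi_x,p_y]=i\delta_{xy}$, $\hat q=2|\sin(q/2)|$ and $m=1/\pi v_{\rm LL}K_{\rm LL}$. The parameters $Z$, $v_{\rm LL}$ and $K_{\rm LL}$ are arbitrary positive numbers. The backscattering amplitudes $\xi_x$ are independent centered complex Gaussian variables with uniform phase and $\overline{|\xi_x|^2}=\mathcal D$.

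Forward scattering can be removed by a shift of $\varphi$ [2]. This leaves the connected correlations of $\varphi$ unchanged, and multiplies the order parameter by a factor that stays nonzero for $\sigma<-1/2$.

The mass $\mu$ is an infrared regulator at momentum scale $k\le1$, and plays the role of the FRG cutoff function. All statements hold for $N$ sufficiently large, the other parameters being fixed.

The crystalline order parameter is $\mathcal O_k=\overline{\langle e^{2i\varphi_x}\rangle}$. Its value $\mathcal O^0_k$ in the pure system has a nonzero limit for $k\to0$. With $\Phi=\sum_x\varphi_x$, the exact zero-momentum self-energy $\Delta_k$ and the conductivity $\sigma_k(\omega)$ are given by

$$\frac1{\mu+\Delta_k(i\omega)}=\frac2N\,\overline{\sum_{j>0}\frac{E_j|\langle j|\Phi|0\rangle|^2}{E_j^2+\omega^2}}=\int_{-\infty}^\infty d\omega'\,\frac{\pi\Re\,\sigma_k(\omega')}{\omega'^2+\omega^2},\tag{3}$$

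where the $E_j$ are the excitation energies. The statistical tilt symmetry [11] gives $\Delta_k(0)=0$ and a vanishing compressibility. As in Ref. [2], the charge stiffness is defined by $1/\pi D_k=\lim_{\omega\to0}\Delta_k(i\omega)/\omega^2$.

In the pure system, $\Delta_k=m\omega^2$ and $D_k=D=v_{\rm LL}K_{\rm LL}$. The regulator only moves the Drude peak, of weight $D$, to $\pm\omega_k$ with $\omega_k=\sqrt{\mu/m}$.

*Self-energy and phase diagram.* Our main result is a lower bound on the self-energy.

**Pinning.** Let $-2<\sigma<-3/2$ and $\nu=4+6/\sigma$, so that $0<\nu<1$. For every $\delta\in(0,1)$ there are $\mathcal D_0,c,C>0$ with the following property. For each $0<\mathcal D<\mathcal D_0$ there is an $\omega_0>0$ such that

$$\frac{\Delta_k(i\omega)}{\mu+\Delta_k(i\omega)}\ge(1-\delta)\frac{\Sigma(\omega)}{\mu+\Sigma(\omega)},\qquad \Sigma(\omega)=e^{-C|\ln\omega|^\nu/\mathcal D},\tag{4}$$

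whenever $\exp(-ck^{\sigma/2})\le\omega\le\omega_0$.

Since $\nu<1$, $\Sigma(\omega)$ vanishes more slowly than any power of $\omega$. This has three consequences.

First, by Eq. (3) the left-hand side of (4) is at most $\omega^2/\pi\mu D_k$. Taking the lowest allowed frequency gives, for small $k$,

$$D_k\le\exp(-ck^{\sigma/2}).\tag{5}$$

The crystal is thus insulating by the criterion used in Ref. [2] for the Mott glass.

Second, the left-hand side of (4) measures the fraction of the static response $1/\mu$ that comes from excitations below $\omega$. For $\omega$ proportional to any positive power of $k$, we have $\mu/\Sigma(\omega)\to0$. This fraction is therefore at least $1-\delta$ as $k\to0$. Although the rare regions are dilute, they freeze almost all of the long-wavelength response.

Third, Eq. (3) at $\omega=\omega_k$ bounds the optical weight in $[-b\omega_k,b\omega_k]$ by $(1+b^2)D\mu/[\mu+\Delta_k(i\omega_k)]$. Hence, for every $b>1$,

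$$\lim_{\mathcal D\to0^+}\ \limsup_{k\to0}\int_{-b\omega_k}^{b\omega_k}d\omega\,\Re\,\sigma_k(\omega)=0,\tag{6}$$

whereas the integral equals $D$ at $\mathcal D=0$. The long-wavelength dynamics is therefore not governed by the Wigner-crystal fixed point.

The static order, by contrast, follows the FRG prediction.

**Crystalline order.** If $\sigma<-3/2$, then $\mathcal O_k-\mathcal O_k^0\to0$ as $\mathcal D\to0$, uniformly in $k$. For all $\sigma$ and all $\mathcal D>0$,

$$32\,\mathcal D\,\mathcal O_k^4\ \frac1N\sum_q\frac1{A(q)^2}\le1.\tag{7}$$

Thus $\mathcal O_k\to0$ for $\sigma\ge-3/2$ at any disorder strength. In the marginal case $\sigma=-3/2$, which Ref. [2] leaves open, $|\mathcal O_k|\le C(\mathcal D|\ln k|)^{-1/4}$.

| Range | Order, Ref. [2] | Order, this work | Stiffness, Ref. [2] | Stiffness, this work |
|---|---|---|---|---|
| $-2<\sigma<-3/2$ | yes | yes | nonzero | **zero** |
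| $\sigma=-3/2$ | – | **no** | – | – |
| $-3/2<\sigma<0$ | no | no | zero | – |

*Table I. Crystalline order and charge stiffness for $k\to0$ at weak nonzero disorder. A dash means that no statement is made.*

The mechanism behind Eq. (4) is as follows. Displacing a region of length $\ell$ costs an elastic energy $\ell^{-1-\sigma}$. The region is pinned if $\xi_x$ has a coherent component of order $\ell^{-2-\sigma}$ on it, which happens with probability $\exp(-C\ell^{-3-2\sigma}/\mathcal D)$. It can then advance by one period only by tunneling, with an amplitude $\exp(-c\ell^{-\sigma/2})$. For $\sigma>-2$ we have $-\sigma/2>-3-2\sigma$, so the amplitude decreases faster than the probability. The ratio of the two exponents is $\nu$. The effect is nonanalytic in $\mathcal D$, and does not appear when the flow is linearized about the pure fixed point.

*Conclusion.* We have shown that $\sigma=-3/2$ is the exact boundary for crystalline order at weak disorder, but that the ordered phase is pinned. Irrelevance of the disorder for static properties does not protect the charge stiffness.

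Because of the factor $1-\delta$, Eq. (4) does not determine $\Delta_k(i\omega)$ for $k\to0$ at fixed $\omega$. In particular, we have not excluded that the weight missing from (6) moves to frequencies much larger than $\omega_k$ that still vanish with $k$. The form of (4) suggests that it moves to a pinning frequency exponentially small in $1/\mathcal D$, but this remains a conjecture.

---

# Supplemental Material

We first collect some properties of the pure fluid, then derive estimates for typical disorder, and finally treat the rare regions.

We set $\alpha=2+\sigma$ and assume $0<\alpha<1/2$, except in Sec. II A and in the proof of Eq. (7). We write $(f,g)=\sum_xf_xg_x$ and $\int_q=N^{-1}\sum_q$. The $\ell^2$ and $\ell^1$ norms are $\|\cdot\|$ and $\|\cdot\|_1$. The symbol $1_B$ denotes the indicator of $B$ or multiplication by it. The positive constants $c,C$ may change from line to line. They depend only on $\sigma,Z,v_{\rm LL},K_{\rm LL}$, unless a subscript indicates otherwise.

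## I. Pure Bose fluid

### A. Elastic kernel

For $x\ne y$ we have $A_{xy}=-J_{xy}$, where $J_{xy}$ lies between two positive multiples of $|x-y|^{-1-\alpha}$. Its lattice derivative is $O(|x-y|^{-2-\alpha})$. These are standard properties of the lattice fractional Laplacian.

The function $1/A$ is completely monotone in $\hat q^2$, so $G=A^{-1}$ is a positive mixture of heat kernels. Hence $G(x)$ is positive and nonincreasing in $|x|$, and $\sum_xG(x)=1/\mu$.

Let $A_n=n^{-\alpha}+\mu$. For an interval $B$ of $n$ sites, the Fourier transform of $1_B$ is bounded by $\min(n,2/\hat q)$. This gives $(1_B,G1_B)\le Cn/A_n$ and

$$(1_B,A1_B)\le CnA_n,\qquad\sum_{|x|\le n}G(x)\le C/A_n.\tag{S1}$$

In particular, $G(x)\le C|x|^{\alpha-1}$ and the operator $1_BG1_B$ has norm at most $Cn^\alpha$.

### B. Long- and short-wavelength modes

Let $\Omega=(A/m)^{1/2}$, and let $\Gamma=(2m\Omega)^{-1}$ be the covariance of the pure ground state. The operators $a=\varphi+2i\Gamma p$ satisfy

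$$[a_x,\varphi_y]=2\Gamma_{xy},\qquad[a_x,a_y^\dagger]=4\Gamma_{xy}.$$

The pure Hamiltonian is $H_0=\frac12(a^\dagger,Aa)+{\rm const}$, and $[a,H_0]=\Omega a$.

Fix a smooth even function with values in $[0,1]$, equal to 0 on $[-1,1]$ and to 1 outside $[-2,2]$. Let $\vartheta(q)$ be its value at $q/q_0$. With $\gamma_j=\int_q\vartheta^j\Gamma$, define

$$\beta=\vartheta a,\qquad S=1-\frac{\gamma_1}{\gamma_2}\vartheta,\qquad\phi=S\varphi.$$

The coefficient is chosen so that $\phi_x$ commutes with $\beta_x$ and $\beta_x^\dagger$. Note that $\mathcal O_k^0=e^{-2\gamma_0}$.

As $q_0\to0$, both $\gamma_1$ and $\gamma_2$ tend to $\gamma_0$, uniformly in $k$. For small $q_0$ we thus have $|S(q)|\le S(q=0)=1$. The kernel of $S$ decays rapidly, its $\ell^1$ norm stays bounded, and its $\ell^2$ norm tends to zero. The same holds for its positive and negative parts $S_\pm$. Since $\Gamma(q)\le C|q|^{-\alpha/2}$ is integrable, for any $\epsilon>0$ we can choose $q_0$ such that

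$$\|S\|_1\le C,\qquad(S_\pm,\Gamma S_\pm)\le\epsilon.\tag{S2}$$

Let $\Pi$ be the projector on the kernel of $\beta_x$, so that $1-\Pi\le\beta_x^\dagger\beta_x/4\gamma_2$. The operator $W=\cos2\varphi_x-e^{-2\gamma_1^2/\gamma_2}\cos2\phi_x$ has norm at most 2 and satisfies $\Pi W\Pi=0$. Hence $|\langle W\rangle|\le4\langle1-\Pi\rangle^{1/2}$ in every state. Decreasing $q_0$ if necessary, we obtain the operator inequality

$$\pm\left(\cos2\varphi_x-\mathcal O^0_k\cos2\phi_x\right)\le\epsilon+C_\epsilon\beta_x^\dagger\beta_x.\tag{S3}$$

### C. Rigid displacement of an interval

Let $B$ be an interval of $\ell\le1/k$ sites. Let $v$ equal 1 on $B$ and satisfy $Av=0$ outside $B$. The maximum principle gives $0<v\le1$. The force $h=Av$ is supported in $B$, where

$$h_x=\mu+\sum_{y\notin B}J_{xy}(1-v_y).$$

Thus $0<h_x\le C\,{\rm dist}(x,B^c)^{-\alpha}$, and $\sum_x|h_{x+1}-h_x|\le C$. With $Q=\sum_xh_x=(v,Av)$, it follows that

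$$c\ell^{1-\alpha}\le Q\le C\ell^{1-\alpha},\qquad\|h\|^2\le CQ^2/\ell,\qquad\|Sh-h\|_1\le C_\epsilon.\tag{S4}$$

The lower bound on $Q$ comes from $\ell^2=(v,1_B)^2\le Q\,(1_B,G1_B)$.

For any vector $z$ we have the identity

$$(z,Az)=\sum_x\frac{h_x}{v_x}z_x^2+\frac12\sum_{x\neq y}J_{xy}v_xv_y\Big(\frac{z_x}{v_x}-\frac{z_y}{v_y}\Big)^2.$$

Keeping only the sites of $B$ gives

$$(z,Az)\ge\sum_{x\in B}h_xz_x^2+c\ell^{-\alpha}\sum_{x\in B}(z_x-z_B)^2,\tag{S5}$$

where $z_B$ is the mean of $z$ over $B$.

## II. Disordered Bose fluid

Let $E$ be the ground-state energy. For real functions $F,F'$ of $\varphi$, set

$$C_{FF'}(\tau)=\langle Fe^{-\tau(H-E)}F'\rangle-\langle F\rangle\langle F'\rangle,\qquad\chi(F,F')=2\int_0^\infty d\tau\,C_{FF'}(\tau).$$

Thus $\chi(F,F')$ is the linear response of $\langle F\rangle$ to the perturbation $-F'$. We will use two elementary facts:

$$\langle F(H-E)F\rangle=\frac1{2m}\langle\|\nabla F\|^2\rangle,\tag{S6}$$

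$$H-E\ge W-\langle W\rangle'.\tag{S7}$$

In (S7), which is the variational principle, $\langle\cdot\rangle'$ is a ground-state expectation of $H-W$.

### A. Tilt symmetry and positivity

Up to a constant, the shift $\varphi\to\varphi+s$ maps $H[\xi]-(As,\varphi)$ to $H[\xi e^{-2is}]$. Since $\xi e^{-2is}$ has the same law as $\xi$, a field $As$ merely shifts the ground state by $s$ in distribution [11]. Differentiating with respect to the field gives

$$\overline{\chi(\varphi_x,(As,\varphi))}=s_x,\qquad\overline{\chi(\sin2\varphi_x,(As,\varphi))}=2\mathcal O_ks_x.\tag{S8}$$

Here $\mathcal O_k$ is real because of the symmetry $\varphi\to-\varphi$, $\xi\to\xi^*$.

Let $\mathsf C$ be the disorder average of the equal-time covariance matrix of $\varphi$. The averaged spectral moments of $\varphi$ of orders $-1$, $0$ and $1$ are $G/2$, $\mathsf C$ and $1/2m$. They form a positive block matrix, so $\mathsf C^2\le G/4m$. Since the square root is operator monotone,

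$$\mathsf C\le\tfrac12(mA)^{-1/2}=\Gamma.\tag{S9}$$

These arguments apply with any positive-definite matrix in place of $A$.

We also use the FKG inequality for quantum oscillators [12]. If the off-diagonal elements of the elastic matrix are nonpositive, then $C_{FF'}(\tau)\ge0$ whenever $F$ and $F'$ are nondecreasing in every $\varphi_x$. This holds for arbitrary on-site potentials, and so for every sample.

In particular, the expectation of a nondecreasing function increases with a uniform field $w$. Applying this to the positive and negative parts of a nondecreasing $F$ gives

$$\langle F^2\rangle_w\le\langle F^2\rangle_{w_-}+\langle F^2\rangle_{w_+}\qquad(w_-\le w\le w_+).\tag{S10}$$

### B. Static displacement

Replace $A$ in $H$ by a deterministic matrix $A'$ with $0<A'\le A$. Let $\mathcal F=A'\langle\varphi\rangle'$ be the elastic force in the new ground state. We show that

$$\overline{(G\mathcal F)_x^2}\le C\sqrt{\mathcal D}.\tag{S11}$$

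The argument adapts the method of Ref. [9] to the quantum chain.

Let $B$ be an interval of $n$ sites. Use the ground state shifted by $\pm t1_B$ as a trial state for the correspondingly rotated disorder. This gives

$$|(1_B,\mathcal F)|\le\frac t2(1_B,A1_B)+\frac1t\sum_\pm\left|E'[\xi e^{\pm2it1_B}]-E'[\xi]\right|.$$

Conditionally on the disorder outside $B$, the three energies have the same mean. Each has variance at most $2\mathcal Dn$, by the Gaussian Poincaré inequality and $|\langle e^{2i\varphi_x}\rangle|\le1$. Optimizing over $t$ and using (S1), we get

$$\overline{(1_B,\mathcal F)^2}\le C\sqrt{\mathcal Dn}\;nA_n.$$

Since $G$ is nonincreasing, it is a positive combination of normalized indicators $1_B/|B|$ of centered intervals. By (S1), the intervals with $|B|\le n$ have total weight at most $C/A_n$. Grouping them dyadically and applying Minkowski's inequality, we find

$$\Big[\overline{(G\mathcal F)_x^2}\Big]^{1/2}\le C\mathcal D^{1/4}\sum_{n=2^j}n^{-1/4}A_n^{-1/2}\le C\mathcal D^{1/4}\sum_{n=2^j}n^{\alpha/2-1/4}.$$

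The sum converges for $\alpha<1/2$, which proves (S11). For $A'=A$ it reads $\overline{\langle\varphi_x\rangle^2}\le C\sqrt{\mathcal D}$.

### C. Elimination of the short wavelengths

We next show that, for any set $B$,

$$\pm\sum_{x\in B}\left(\cos2\varphi_x-\mathcal O_k^0\cos2\phi_x\right)\le\epsilon|B|+C_\epsilon(H-E+R_B),\tag{S12}$$

where $R_B\ge0$ depends only on the moduli $|\xi_x|$ and $\overline{R_B}\le C_\epsilon\mathcal D|B|$.

Let $H'=H-\lambda\sum_{x\in B}\beta_x^\dagger\beta_x$. Since $\vartheta$ vanishes near $q=0$, the quadratic part of $H'$ is positive definite for small $\lambda>0$, depending on $\epsilon$. Let $\psi'$ be a ground state, with energy $E'$. Commuting $a$ with $H'$ gives the pull-through identity

$$(H'-E'+\Omega)\,a\psi'=-2\Gamma\left(\nabla U-2\lambda\vartheta1_B\beta\right)\psi',$$

where $U$ is the disorder term, so that $|\partial_xU|\le4|\xi_x|$. Therefore

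$$\beta\psi'=-2\int_0^\infty d\tau\,e^{-\tau(H'-E')}\,\vartheta\Gamma e^{-\tau\Omega}\left(\nabla U-2\lambda\vartheta1_B\beta\right)\psi'.$$

The symbols $\vartheta\Gamma e^{-\tau\Omega}$ and $\vartheta^2\Gamma e^{-\tau\Omega}$, and their first two $q$ derivatives, decay exponentially in $\tau$, uniformly in $k$. Hence

$$\|\beta_x\psi'\|\le\sum_y\frac{C_\epsilon}{1+|x-y|^2}\Big(|\xi_y|+\lambda1_B(y)\|\beta_y\psi'\|\Big).$$

For small $\lambda$, Young's inequality allows us to absorb the last term. This gives

$$\sum_{x\in B}\|\beta_x\psi'\|^2\le R_B\equiv4\sum_{x\in B}\Big(\sum_y\frac{C_\epsilon|\xi_y|}{1+|x-y|^2}\Big)^2.$$

By (S7), $H-E\ge\lambda(\sum_{x\in B}\beta_x^\dagger\beta_x-R_B)$. Together with (S3), this proves (S12).

A uniform shift of $\varphi$ changes neither $\beta$ nor $|\xi_x|$. So (S12) also holds, with the same $R_B$, for all the Hamiltonians

$$H_w=H-\mu w\Phi,$$

in which the regulator is centered at $\varphi=w$. We denote their ground-state energies by $E_w$.

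### D. Crystalline order

Take the ground-state expectation of (S12) with $B=\{x\}$. By (S2), (S9) and (S11), $\overline{\langle\phi_x^2\rangle}\le4\epsilon+C\sqrt{\mathcal D}$. Hence

$$|\mathcal O_k-\mathcal O_k^0|\le C\epsilon+C\sqrt{\mathcal D}+C_\epsilon\mathcal D,$$

which proves that the order survives weak disorder.

For Eq. (7) we follow Schwartz and Soffer [13]. Let $\chi_s(x-y)=\overline{\chi(\sin2\varphi_x,\sin2\varphi_y)}$. The Cauchy–Schwarz inequality and (S8) give $\chi_s(q)\ge4\mathcal O_k^2/A(q)$.

The coefficients of $\sin2\varphi_y$ in $H$ are independent Gaussian variables of variance $2\mathcal D$. We project $\langle\sin2\varphi_0\rangle$ on them and integrate by parts. Bessel's inequality then gives

$$1\ge\overline{\langle\sin2\varphi_0\rangle^2}\ge2\mathcal D\int_q\chi_s(q)^2,$$

and Eq. (7) follows.

## III. Rare regions

### A. Energy barrier

Let $B$, $v$, $h$ and $Q$ be as in Sec. I C. We add a coherent component to the disorder, $\xi\to\xi-\frac g21_B$, and consider

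$$\tilde H_w=H_w+MQ-g\sum_{x\in B}\cos2\varphi_x,\qquad g=\frac{MQ}{\ell\,\mathcal O_k^0}\le CM\ell^{-\alpha}.\tag{S13}$$

Its ground-state energy is $\tilde E_w$. The collective coordinate of the region is

$$Y=(h,\phi)/Q=(f,\varphi),\qquad f=Sh/Q.$$

We have $\sum_xf_x=1$. By (S4), $\|f\|^2\le C/\ell$, and $\|f-h/Q\|_1\to0$ as $\ell\to\infty$. We write $|y|_\pi$ for the distance from $y$ to $\pi\mathbb Z$.

Let $\delta>0$ be small. We show that $M$, $\epsilon$, $\mathcal D_0$ and $\ell_0$ can be chosen so that, for $\mathcal D<\mathcal D_0$ and $\ell_0\le\ell\le1/k$,

$$\tilde H_w-\tilde E_w\ge cQ\left(|Y|_\pi^2-\delta^2/2\right)\quad\text{for all }w\in[0,\pi]\tag{S14}$$

with probability at least $1-\delta$.

We cover $[0,\pi]$ by finitely many windows $|w-w_0|\le\eta$ and work in one of them. The parameters are chosen in the order $M$, $\eta$, $\epsilon$, and finally $\mathcal D_0$ and $\ell_0$. We write $o(1)$ for a nonnegative random variable, independent of $w$ within the window, whose mean can be made arbitrarily small by the choice of $\epsilon$, $\mathcal D_0$ and $\ell_0$.

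#### 1. Elastic energy

For $M\ge4$ and a small constant $c_0$, define the quadratic form

$$\mathcal W(z)=\Big(1-\frac1M\Big)\sum_{x\in B}\min(h_x,M\ell^{-\alpha})\,z_x^2+c_0\ell^{-\alpha}\sum_{x\in B}(z_x-z_B)^2.$$

Define $A'$ by $(z,A'z)=(z,Az)-\mathcal W(Sz)$. By (S5) and $|S(q)|\le1$, we have $A/M\le A'\le A$.

The FKG inequality still applies to $A'$. Indeed, $A'_{xy}+J_{xy}$ has two contributions for $x\ne y$:

- The terms in $z_x^2$ give at most $C_\epsilon M\ell^{-\alpha}|x-y|^{-2}$, which is below $J_{xy}/2$ for large $\ell$.
- The term in $z_B^2$ gives $c_0\ell^{-1-\alpha}(S1_B)_x(S1_B)_y$. For $|x-y|\le3\ell$ this is below $J_{xy}/2$ if $c_0$ is small, independently of $\epsilon$ by (S2). For larger separations the same holds at large $\ell$, by the rapid decay of $S$.

Next we use $A'^{-1}A=1+A'^{-1}(A-A')$, together with $A'^{-1}\le MG$, Eq. (S1) and $\mathcal W(z)\le CM\ell^{-\alpha}\|1_Bz\|^2$. For every translate $B'$ of $B$, they give

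$$\|1_{B'}A'^{-1}Az\|\le\|1_{B'}z\|+C_M\|1_BSz\|.\tag{S15}$$

Now consider $H_w-\frac12\mathcal W(\phi-w_0)$. In the variable $\varphi-w_0$, this is the model with elastic matrix $A'$ in the uniform field $\mu(w-w_0)$. At the endpoints $w=w_0\pm\eta$, tilt symmetry splits $\varphi-w_0$ into three parts:

- The deterministic shift $\pm\eta\mu A'^{-1}1$ is bounded by (S15) with $z=1$.
- The random static displacement is bounded by (S11) and by (S15) with $z=G\mathcal F$.
- The quantum fluctuations have averaged covariance at most $\sqrt M\,\Gamma$, by (S9).

With (S2), this gives at both endpoints

$$\frac1\ell\sum_{x\in B}\left\langle[S_\pm(\varphi-w_0)]_x^2\right\rangle'\le C_M\eta^2+o(1).$$

The functions $[S_\pm(\varphi-w_0)]_x$ are nondecreasing, so (S10) extends this bound to the whole window. Equation (S7) then yields

$$H_w-E_w\ge\tfrac12\mathcal W(\phi-w_0)-Q\left[C_M\eta^2+o(1)\right].\tag{S16}$$

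#### 2. Lower bound

By (S12), we may replace the last two terms of $\tilde H_w$ by

$$\frac{MQ}\ell\sum_{x\in B}(1-\cos2\phi_x).\tag{S17}$$

The error is at most $Q\,o(1)+gC_\epsilon(H_w-E_w)$, and $gC_\epsilon\to0$ as $\ell\to\infty$.

Let $u_1^2$ and $u_2^2$ be the means over $B$ of $|\phi_x|_\pi^2$ and $(\phi_x-\phi_B)^2$. The expression (S17) is at least $MQu_1^2/2$.

We also have $(\phi_x-w_0)^2\ge|w_0|_\pi^2-\pi|\phi_x|_\pi$. By (S4), truncating $h$ at $M\ell^{-\alpha}$ removes a weight at most $CQ/M$, and $\sum_xh_x|\phi_x|_\pi\le CQu_1$. Hence

$$\tfrac12\mathcal W(\phi-w_0)\ge Q\left[\tfrac12|w_0|_\pi^2-C/M-Cu_1+cu_2^2\right].$$

Finally, $Mu_1^2/2-Cu_1\ge u_1^2-C/M$. Also $|Y|_\pi\le|\phi_B|_\pi+|Y-\phi_B|\le u_1+Cu_2$, again by (S4). Combining these bounds with (S16), we find

$$\tilde H_w-E_w\ge Q\left[\tfrac12|w_0|_\pi^2+c|Y|_\pi^2-C/M-C_M\eta^2-o(1)\right].\tag{S18}$$

#### 3. Upper bound

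Choose $t$ with $|t|=|w_0|_\pi$ and $w_0+t\in\pi\mathbb Z$. As a trial state we take the ground state of $H_w-t(h,\varphi)$, with expectation $\langle\cdot\rangle_{w,t}$. By the Hellmann–Feynman theorem,

$$\langle H_w\rangle_{w,t}-E_w=t\langle(h,\varphi)\rangle_{w,t}-\int_0^tdt'\,\langle(h,\varphi)\rangle_{w,t'}.$$

In distribution, the two fields shift the ground state by $w+t'v$. By (S11), at the endpoints of the window $\langle(h,\varphi)\rangle_{w,t'}$ differs from $Q(w+t')$ by at most $Q\,o(1)$. It is monotone in $w$ in between. Therefore

$$\langle H_w\rangle_{w,t}-E_w\le Q\left[t^2/2+C\eta+o(1)\right].$$

Now apply (S9)–(S11) to $S_\pm(\varphi-w_0-tv)$, and note that $\|1_B(Sv-1)\|^2\le C_\epsilon$. This gives

$$\frac1\ell\sum_{x\in B}\langle(\phi_x-w_0-t)^2\rangle_{w,t}\le C\eta^2+o(1),$$

which bounds the expectation of (S17). We conclude that

$$\tilde E_w-E_w\le Q\left[\tfrac12|w_0|_\pi^2+C_M\eta+o(1)\right].\tag{S19}$$

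Subtract (S19) from (S18). Take $M$ large and then $\eta$ small, and apply Markov's inequality to the finitely many $o(1)$ terms. This proves (S14).

### B. Tunneling

Assume that (S14) holds. We use an Agmon-type estimate [14]. Let

$$F=\sinh\left[\zeta\min\left((|Y|_\pi-\delta)_+,\delta\right)\right].$$

On the support of $F$, the right-hand side of (S14) is at least $cQ\delta^2/2$. By (S6) and $\|f\|^2\le C/\ell$,

$$cQ\delta^2\langle F^2\rangle\le\frac{C\zeta^2}\ell\left(1+\langle F^2\rangle\right).$$

If $\zeta$ is a small multiple of $\delta\sqrt{Q\ell}$, this gives $\langle F^2\rangle\le1$. For large $\ell$, the ground state of $\tilde H_w$ therefore satisfies

$${\rm Prob}\left(|Y|_\pi\ge2\delta\right)\le e^{-2I},\qquad I=c_\delta\,\ell^{1-\alpha/2}.\tag{S20}$$

Let $n(y)$ be a continuous staircase, with slope 0 where $|y|_\pi<2\delta$ and slope $\pi/(\pi-4\delta)$ elsewhere. Then $n(y+\pi)=n(y)+\pi$. Changing $w$ from 0 to $\pi$ translates the ground state by $\pi$, and so increases $\langle n(Y)\rangle$ by $\pi$. Hence, in every sample,

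$$\frac1\pi\int_0^\pi dw\,\tilde\chi_w(n(Y),\Phi)=\frac1\mu,\tag{S21}$$

where $\tilde\chi_w$ is the susceptibility of $\tilde H_w$. Thus $n(Y)$ has the full static response, although by (S20) it changes only very slowly.

### C. Frozen part of the response

We return to the original Gaussian ensemble and to the Hamiltonian $H$. We place $N_b=\lfloor N/L\rfloor$ copies $B_j$ of $B$ on the ring, with spacing $L=\ell^3$. The translated quantities are $v_j$, $h_j$, $f_j$ and $Y_j$. We define

$$\chi^>(F,F')=2\int_T^\infty d\tau\,C_{FF'}(\tau),\qquad T=e^{I/4}.$$

We have $0\le\chi^>\le\chi$ as quadratic forms. By the FKG inequality, the same holds on pairs of nondecreasing functions.

#### 1. Weights of the rare regions

The shift $\varphi\to\varphi+w$ maps $\tilde H_w$, built on $B_j$, to the Hamiltonian $H$ with disorder $(\xi-\frac g21_{B_j})e^{-2iw}$. Let $\rho_{j,w}$ be the density of the law of this disorder with respect to the original law. It depends only on the disorder in $B_j$, has mean 1, and satisfies

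$$\overline{\rho_{j,w}^2}=\mathcal R\equiv e^{g^2\ell/2\mathcal D}\le\exp\left(C_\delta\ell^{1-2\alpha}/\mathcal D\right).\tag{S22}$$

Since $\alpha>0$, we have $\ln(L\mathcal R)/I\to0$ as $\ell\to\infty$. From now on $\ell$ is large, depending on $\delta$ and $\mathcal D$.

The weights $\rho_j=\pi^{-1}\int_0^\pi dw\,\rho_{j,w}$ are independent, with mean 1 and second moment at most $\mathcal R$. They are unchanged by $\xi\to\xi e^{-2is}$ if $s$ is constant on each block. Such rotations therefore preserve the law of the disorder conditioned on the weights. The first identity in (S8) then holds conditionally:

$$\mathbb E\left[\chi(\varphi_x,(As,\varphi))\,\middle|\,\{\rho_j\}\right]=s_x.\tag{S23}$$

Here $s$ may be any function of the weights that is constant on each block. The choice $s=1$ shows that $\chi(\varphi_x,\Phi)$ has conditional mean $1/\mu$.

#### 2. Slow response of the rare regions

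Let $\theta_{j,w}=1$ if ${\rm Prob}(|Y_j+w|_\pi\ge2\delta)\le e^{-2I}$ in the ground state of $H$, and $\theta_{j,w}=0$ otherwise. Define

$$\mathcal N=\sum_j\frac1\pi\int_0^\pi dw\,\rho_{j,w}\theta_{j,w}\,n(Y_j+w),\qquad X_0=\sum_j\rho_j\,(|f_j|,\varphi).$$

In a disorder average, the factor $\rho_{j,w}$ replaces $H$ by $\tilde H_w$. On the event (S14), $\theta_{j,w}=1$ for all $w$, and block $j$ contributes $1/\mu$ to $\chi(\mathcal N,\Phi)$ by (S21).

To treat the complementary event, let $f_-$ be the negative part of $f$. The function $n(Y)+2(f_-,\varphi)$ is nondecreasing. By the FKG inequality and (S23), this event contributes at least $-2\|f_-\|_1/\mu\ge-\delta/\mu$ to the average. Hence

$$\overline{\chi(\mathcal N,\Phi)}\ge(1-2\delta)N_b/\mu.\tag{S24}$$

The functions $(1+C\delta)X_0\pm\mathcal N$ are nondecreasing, so

$$|C_{\mathcal N\Phi}(\tau)|\le(1+C\delta)\,C_{X_0\Phi}(\tau).\tag{S25}$$

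In particular, (S23) gives $\int_0^\infty d\tau\,\overline{|C_{\mathcal N\Phi}|}\le CN_b/\mu$.

The $h_j$ have disjoint supports and $|S(q)|\le1$. The definition of $\theta_{j,w}$ then gives

$$\overline{\langle\|\nabla\mathcal N\|^2\rangle}\le CN_b\mathcal Re^{-2I}.$$

Since $\|\nabla\Phi\|^2=N$, Eq. (S6) and the Cauchy–Schwarz inequality yield

$$\left|\partial_\tau\overline{C_{\mathcal N\Phi}}\right|\le CN_b\sqrt{L\mathcal R}\,e^{-I}.$$

For $\tau\le T$, compare $\overline{C_{\mathcal N\Phi}(\tau)}$ with its mean over $[0,T^2]$. This gives

$$2\int_0^Td\tau\,\overline{C_{\mathcal N\Phi}}\le CN_b\Big(\frac1{\mu T}+T^3\sqrt{L\mathcal R}\,e^{-I}\Big)\le\frac{\delta N_b}\mu.$$

The last step uses $\ln(L\mathcal R)\ll I$. Together with (S24) and (S25), we obtain

$$\overline{\chi^>(X_0,\Phi)}\ge(1-C\delta)N_b/\mu.\tag{S26}$$

#### 3. From the rare regions to the whole crystal

We now replace $X_0$ by a nearby operator whose susceptibility is known exactly. Let $s^0=\sum_j\rho_jv_j/Q$, so that $As^0=\sum_j\rho_jh_j/Q$. Let $s$ equal $s^0$ outside the blocks. On each block, let $s$ equal the value of $s^0$ at the first site of that block. We set $X=(As,\varphi)$.

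The function $v_j/Q=Gh_j/Q$ is constant on $B_j$. On a block at distance $d$, it varies by at most $G(d-\ell)-G(d+\ell)$, with $G$ extended as a constant beyond $N/2$. Since $G$ is monotone, the sum of these variations over $j$ is at most $2G(L-\ell)\le C\ell^{-3/2}$. Hence

$$\overline{\|A(s-s^0)\|_1}\le CN_b\ell^{-1/2},\qquad\overline{\|s-s^0\|^2}\le CN_b\mathcal R\ell^{-2}.\tag{S27}$$

By (S4) and (S27), the coefficients of $X-X_0$ have mean $\ell^1$ norm at most $\delta N_b$. They depend only on the weights. Since $0\le\chi^>(\varphi_x,\Phi)\le\chi(\varphi_x,\Phi)$, Eqs. (S23) and (S26) give

$$\overline{\chi^>(X,\Phi)}\ge(1-C\delta)N_b/\mu.\tag{S28}$$

On the other hand, (S23) gives $\overline{\chi(X,X)}=\overline{(s,As)}$. By the independence of the weights, the monotonicity of $G$ and $\sum_xG(x)=1/\mu$,

$$\overline{(s^0,As^0)}\le N_b\Big[\frac{\mathcal R}Q+\frac1{(L-\ell)\mu}\Big].$$

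With (S27), it follows that

$$\overline{\chi^>(X,X)}\le(1+C\delta)\frac{N_b}{L\mu}\left(1+\mu L\mathcal R\right).\tag{S29}$$

The Cauchy–Schwarz inequality for the form $\overline{\chi^>}$, with (S28) and (S29), yields

$$\frac\mu N\,\overline{\chi^>(\Phi,\Phi)}\ge\frac{1-C\delta}{1+\mu L\mathcal R}.\tag{S30}$$

### D. Self-energy

We compare two spectral sums, each relative to the static response. An excitation of energy $E_j$ enters the left-hand side of (S30) with the factor $e^{-E_jT}$. By Eq. (3), it enters $\Delta_k/(\mu+\Delta_k)$ with the factor $\omega^2/(\omega^2+E_j^2)$. Since $e^x\ge1+x^2$ for $x\ge0$, the second factor is the larger one when $\omega T\ge1$. In that case

$$\frac{\Delta_k(i\omega)}{\mu+\Delta_k(i\omega)}\ge\frac{1-C\delta}{1+\mu L\mathcal R}.$$

Given $\omega$, choose the smallest $\ell$ for which $T\ge1/\omega$. By (S20), $\ell^{1-\alpha/2}$ is of order $|\ln\omega|$. Equation (S22) then gives

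$$L\mathcal R\le\exp\left(C_\delta|\ln\omega|^\nu/\mathcal D\right),\qquad\nu=\frac{1-2\alpha}{1-\alpha/2}=4+\frac6\sigma.$$

The length $\ell$ is large enough if $\omega\le\omega_0$, and $\ell\le1/k$ if $\omega\ge\exp(-c_\delta k^{\sigma/2})$. Renaming $C\delta$ as $\delta$ proves Eq. (4).
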